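# A short proof of the heavy-traffic limit for weighted-workload routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu (arXiv:2406.04203) studied parallel server systems under weighted-workload routing and complete resource pooling. The main theorem there says that the scaled stationary workload vector converges in heavy traffic to a fixed vector times an exponential random variable. It allows any non-idling scheduling policy, inefficient activities, and non-unique optimal allocations. We give a short, self-contained proof of the full theorem. The proof rests on two exact identities, neither of which contains the scheduling policy.

## 1. The theorem

There are finitely many job classes $i$, servers $k=1,\dots,K$, and a set of admissible pairs $(i,k)$. Sums, products and minima involving $(i,k)$ range over admissible pairs. Class $i$ arrives as a Poisson process of rate $(1-r)\lambda_i$, where $\lambda_i>0$ and $0<r<1$. Its service times at server $k$ are exponential with mean $m_{ik}>0$.

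The state is $z=(z_{ik})$, where $z_{ik}$ is the number of class-$i$ jobs at server $k$. The workload of server $k$ is
$$W_k=\sum_i m_{ik}z_{ik}.$$
The weighted-workload task allocation (WWTA) rule sends an arriving class-$i$ job to a server
$$L_i=L_i(z)\in\operatorname*{arg\,min}_k\, m_{ik}W_k,$$
with ties broken arbitrarily. Server $k$ gives a fraction $P_{ik}(z)\ge0$ of its effort to class $i$, with $P_{ik}=0$ when $z_{ik}=0$. The scheduling policy $P$ is *non-idling*:
$$\sum_iP_{ik}=1_{\{W_k>0\}}.$$
The state is a Markov chain with generator
$$Gf(z)=(1-r)\sum_i\lambda_i\big[f(z+e_{iL_i})-f(z)\big]+\sum_{i,k}\frac{P_{ik}}{m_{ik}}\big[f(z-e_{ik})-f(z)\big].\tag{1}$$

The static allocation problem of Harrison and López [7] is
$$\min\Big\{\rho:\ \sum_k \frac{x_{ik}}{m_{ik}}=\lambda_i\ \ \forall i,\quad \sum_i x_{ik}\le\rho\ \ \forall k,\quad x,\rho\ge0\Big\}.$$
Its dual is
$$\max\Big\{\sum_i\lambda_iv_i:\ v_i\le m_{ik}u_k\ \ \forall (i,k),\quad \sum_ku_k\le1,\quad u\ge0\Big\}.$$
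Call servers $k$ and $l$ *adjacent* if $x_{ik}>0$ and $x_{il}>0$ for some class $i$ and some optimal plan $x$. We assume:

* **(H)** The optimal value is $1$.
* **(P)** The adjacency graph on the servers is connected.

These are Assumptions 3.1 and 3.2 of [12]. Assumption 3.1 also asks that an optimal plan use every server fully, which we do not need to assume.

**Theorem** ([12, Theorem 3.1]). *Assume (H) and (P), and let $(v,u)$ be the optimal dual solution. Let $W^{(r)}$ be the stationary workload vector under WWTA and any non-idling scheduling policy. Then*
$$rW^{(r)}\Rightarrow uX\qquad\text{as } r\downarrow0,$$
*where $X$ is exponential with mean $\sigma^2/|u|^2$. Here $\sigma^2=\sum_i\lambda_iv_i^2$ and $|u|^2=\sum_ku_k^2$.*

## 2. Previous work and what is new

WWTA is the quadratic case of Stolyar's MinDrift rule, which asymptotically minimizes the server workload process [9]. Dai and Harrison [3] proved its stability in this model. The stationary limit above is due to Xu [12], whose proof is the only one I know at this generality. The limit theorems for routing in [6, 8] concern a single job class. See [10] for a recent survey of transform methods.

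The proof in [12] (version of October 2026) uses fourteen lemmas, two propositions and a corollary. It applies the generator to an exponential of $\sum_{i,k}v_iz_{ik}$, which creates two difficulties.

* **Second-order terms depend on the scheduling policy.** They are removed by a transform-level flow-balance lemma. That lemma needs a perturbed test function, a first-moment bound, and a Moore–Osgood interchange of limits.
* **Inefficient activities must be controlled separately.** Their routing, service effort and queue lengths each need an estimate. The last two come from combining three quadratic test functions.

The new proof avoids both difficulties through two observations.

1. For the test function $\prod_{i,k}(1+s\,m_{ik}u_k)^{-z_{ik}}$, the scheduling policy cancels from the generator exactly. Inefficient activities enter only through the routing decision (Lemma 3).
2. The drift identity that gives state-space collapse also bounds the only error term that depends on the workload. It covers idleness and inefficient routing in a single inequality (Lemma 2).

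The general tools are known. Lemma 3 is a Pollaczek–Khinchine identity in the spirit of the work decomposition of Boxma and Groenendijk [1]; a mean-value version is used for dispatching in [11]. Choosing exponential test functions so that unwanted terms cancel is an idea of Braverman, Dai and Miyazawa [2]. Projecting off the collapse direction and then applying Cauchy–Schwarz comes from Eryilmaz and Srikant [4], and was combined with transforms by Hurtado-Lange and Maguluri [8]. The path argument in Lemma 1 and the cubic Lyapunov function in Lemma 2 are shortened versions of arguments in [12].

No result from these papers is assumed. We use linear programming duality, Foster's criterion, and the continuity theorem for Laplace transforms.

## 3. Proof

The letter $C$ denotes positive constants that depend only on $(\lambda_i)$ and $(m_{ik})$ and may change from line to line. The total jump rate of the chain and the jump sizes of $W$ are at most $C$.

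Expectations are taken under the stationary distribution, whose existence is checked in Step 2. Since the rates are bounded,
$$\mathbb E\,Gf=0\quad\text{for every bounded } f.\tag{2}$$
We also use the standard consequence (see [5]) that, for a constant $B\ge0$,
$$F,g\ge0\ \text{ and }\ GF\le B-g\quad\Longrightarrow\quad \mathbb E\,g\le B.\tag{3}$$
Indeed, $G(F\wedge n)\le 1_{\{F<n\}}\,GF$, so (2) gives $\mathbb E[g\,1_{\{F<n\}}]\le B$. Now let $n\to\infty$.

If ties are broken at random, regard $L=(L_i)$ as a random vector whose law depends on $z$. Every pointwise statement below holds for each value of $L$, and $\mathbb E$ also averages over $L$.

### Step 1. The linear program

Fix an optimal dual solution $(v,u)$ and put $c_{ik}=m_{ik}u_k$. By (H), strong duality and complementary slackness,
$$\sum_i\lambda_iv_i=\sum_ku_k=1,\qquad c_{ik}\ge v_i,\tag{4}$$
and $c_{ik}=v_i$ whenever $x_{ik}>0$ in some optimal plan.

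If $k$ and $l$ are adjacent through class $i$, it follows that $m_{ik}u_k=m_{il}u_l$. By (P) and $\sum_k u_k=1$, these relations determine $u$ and make every $u_k$ positive. Each class $i$ has $x_{ik}>0$ for some $k$, so $v$ is also unique and positive.

Write $w^\perp$ for the component of $w\in\mathbb R^K$ orthogonal to $u$. For $w\ge0$ define
$$\Delta(w)=\sum_kw_k-\sum_i\lambda_i\min_k m_{ik}w_k.$$

**Lemma 1.** *There is $\gamma>0$ such that $\Delta(w)\ge\gamma|w^\perp|$ for all $w\ge0$.*

*Proof.* Let $a_i=\min_km_{ik}w_k$. For any optimal plan $x$, the primal constraints give
$$\Delta(w)\ge\sum_{i,k}x_{ik}\Big(w_k-\frac{a_i}{m_{ik}}\Big),$$
and every term on the right is nonnegative. Suppose $k$ and $l$ are adjacent through class $i$ and plan $x$. Keeping only the term $(i,k)$ gives
$$\Delta(w)\ge x_{ik}\Big(w_k-\frac{m_{il}w_l}{m_{ik}}\Big)=x_{ik}u_k\Big(\frac{w_k}{u_k}-\frac{w_l}{u_l}\Big).$$
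The same holds with $k$ and $l$ exchanged. Summing along paths, which exist by (P), we get $|w_k/u_k-w_1/u_1|\le C\Delta(w)$ for every $k$. Hence
$$|w^\perp|\le|w-(w_1/u_1)u|\le C\Delta(w).\qquad\blacksquare$$

### Step 2. The drift identity

Split the workload vector as
$$W=\frac{U}{|u|^2}\,u+Y,\qquad U=u\cdot W=\sum_{i,k}c_{ik}z_{ik},\qquad Y=W^\perp.\tag{5}$$
Let $\hat c_i=c_{iL_i}$ be the amount that a class-$i$ arrival would add to $U$ in the current state. Define the *waste*
$$D=\sum_ku_k1_{\{W_k=0\}}+(1-r)\sum_i\lambda_i(\hat c_i-v_i).\tag{6}$$
This is the rate at which capacity is lost to idleness and to inefficient routing. All its terms are nonnegative by (4).

The drift $b=GW$ is bounded and has coordinates
$$b_k=(1-r)\sum_{i:\,L_i=k}\lambda_im_{ik}-1_{\{W_k>0\}}.$$
Using (4) for the first equality and the WWTA rule for the second,
$$u\cdot b=D-r,\qquad W\cdot b=-(1-r)\Delta(W)-r\sum_kW_k.\tag{7}$$

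In particular, $G|W|^2\le 2W\cdot b+C\le C-2r\sum_kW_k$, which is at most $-1$ outside a finite set of states. The empty state is reachable from every state. Foster's criterion therefore gives a unique stationary distribution.

By (4) and (5), $\sum_kY_k=\sum_kW_k-U/|u|^2$. Combining the two equalities in (7) now gives our first identity:
$$\boxed{\;-Y\cdot b=(1-r)\Delta(W)+\frac{UD}{|u|^2}+r\sum_kY_k.\;}\tag{8}$$
From now on let $r\le r_0:=\min\{1/2,\ \gamma/(4\sqrt K)\}$.

**Lemma 2.** *(a) In every state, $UD\le C|Y|$. (b) $\mathbb E|Y|^2\le C$.*

*Proof.* By (8), Lemma 1 and $|\sum_kY_k|\le\sqrt K\,|Y|$,
$$-Y\cdot b\ \ge\ \frac\gamma4|Y|+\frac{UD}{|u|^2}.\tag{9}$$
Since $|b|\le C$, this proves (a).

The Hessian of $y\mapsto|y|^3$ has norm at most $6|y|$, so Taylor's theorem gives
$$|y+h|^3-|y|^3\le3|y|\,(y\cdot h)+3(|y|+|h|)|h|^2.$$
Apply this to each jump of $Y$. Since $Y\cdot GY=Y\cdot b^\perp=Y\cdot b$, inequality (9) yields
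$$G|Y|^3\le-\frac{3\gamma}4|Y|^2+C(1+|Y|)\le C-\frac\gamma2|Y|^2.$$
Now (3) proves (b). $\blacksquare$

### Step 3. The transform identity

For $s>0$ let
$$f_s(z)=\prod_{i,k}(1+sc_{ik})^{-z_{ik}}\in(0,1].$$
This is the Laplace transform of the $u$-weighted *actual* remaining work given $z$, whereas $U$ is the mean of that work. A busy server removes actual work at unit rate whichever job it serves, which explains why $P$ will cancel.

Define
$$q(s)=1-(1-r)\sum_i\frac{\lambda_iv_i}{1+sv_i}=r+(1-r)s\sum_i\frac{\lambda_iv_i^2}{1+sv_i},$$
where the second equality uses (4), and
$$D_s=\sum_ku_k1_{\{W_k=0\}}+(1-r)\sum_i\frac{\lambda_i(\hat c_i-v_i)}{(1+s\hat c_i)(1+sv_i)}.$$

**Lemma 3.** *For every $s>0$,*
$$\boxed{\;q(s)\,\mathbb E f_s=\mathbb E[f_sD_s].\;}\tag{10}$$
*Moreover, $\mathbb E D=r$.*

*Proof.* A class-$i$ departure from server $k$ occurs at rate $P_{ik}/m_{ik}$ and increases $f_s$ by $sm_{ik}u_kf_s$. Departures therefore contribute
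$$sf_s\sum_{i,k}u_kP_{ik}=sf_s\sum_ku_k1_{\{W_k>0\}}$$
to $Gf_s$. A class-$i$ arrival divides $f_s$ by $1+s\hat c_i$. Hence
$$Gf_s=sf_s\Big[\sum_ku_k1_{\{W_k>0\}}-(1-r)\sum_i\frac{\lambda_i\hat c_i}{1+s\hat c_i}\Big]=sf_s\,\big[q(s)-D_s\big].$$
The last equality uses $\sum_ku_k=1$ and
$$\frac{\hat c_i}{1+s\hat c_i}-\frac{v_i}{1+sv_i}=\frac{\hat c_i-v_i}{(1+s\hat c_i)(1+sv_i)}.$$
Now (2) gives (10). Letting $s\downarrow0$ in (10) gives $\mathbb ED=r$ by bounded convergence. $\blacksquare$

### Step 4. The limit

We show that the right side of (10) is $r+o(r)$ when $s$ is of order $r$.

Each nonzero term in (6) equals some $u_k$, or equals $(1-r)\lambda_i(c_{ik}-v_i)$ for some pair with $c_{ik}>v_i$. As $r\le1/2$, there is a constant $\delta>0$, independent of $r$, such that $D\ge\delta$ whenever $D>0$. Thus $\mathbb P(D>0)\le \mathbb ED/\delta=r/\delta$. Lemma 2 and Cauchy–Schwarz give
$$\mathbb E[UD]\le C\,\mathbb E\big[|Y|\,1_{\{D>0\}}\big]\le C\sqrt r.\tag{11}$$

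Let $\bar c=\max_{i,k} c_{ik}$. The inequalities $x/(1+x)\le\log(1+x)\le x$ for $x\ge0$ give
$$e^{-sU}\le f_s\le e^{-sU/(1+s\bar c)},\qquad e^{-2s\bar c}D\le D_s\le D.\tag{12}$$
Therefore $0\le D-f_sD_s\le s(U+2\bar c)D$. Taking expectations and using Lemma 3 and (11),
$$0\le r-q(s)\,\mathbb Ef_s\le Cs\sqrt r.\tag{13}$$

Also, with $y=sU/(1+s\bar c)$, the bounds on $f_s$ in (12) give
$$0\le f_s-e^{-sU}\le e^{-y}\big(1-e^{-s\bar cy}\big)\le s\bar c\,ye^{-y}\le s\bar c.\tag{14}$$

Fix $\theta>0$, put $s=r\theta$, and divide (13) by $r$. Since $q(r\theta)/r\to1+\theta\sigma^2$, (13) and (14) show that
$$\lim_{r\downarrow0}\mathbb E\,e^{-\theta rU}=\lim_{r\downarrow0}\mathbb Ef_{r\theta}=\frac1{1+\theta\sigma^2}.$$
By the continuity theorem, $rU$ converges in distribution to an exponential random variable with mean $\sigma^2$. By Lemma 2(b), $rY\to0$ in probability. The decomposition (5) now gives
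$$rW=\frac{rU}{|u|^2}\,u+rY\ \Rightarrow\ uX.$$
This proves the theorem. $\blacksquare$

## 4. Remarks

**Comparison with the original proof.** The table shows what becomes of the main parts of the proof in [12].

| In [12] | Here |
|---|---|
| Finiteness of all workload moments (Lemma 4.1) | Not needed. Equality (2) is used only for bounded functions. |
| Identification of non-basic activities by strict complementary slackness | Not needed. |
| State-space collapse by induction on moments (Proposition 5.1; Lemmas 5.1, 5.2, B.1) | Lemma 1 and one Taylor inequality. |
| Estimates for idleness and for non-basic routing, service and queues (Lemmas 6.1, 6.2, 7.1) | Lemma 2(a) and inequality (11). |
| Transform-level flow balance, with its moment bound and interchange of limits (Lemmas 6.3, 7.2, 7.3, D.1) | Not needed. Identity (10) contains no $P_{ik}$. |
| Transfer from queue lengths to workloads (Corollary 7.1) | Not needed. We work with $U$ throughout. |

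Some of the bypassed statements are of independent interest, and we do not reprove them.

**Convergence of means.** Divide (13) by $s$ and let $s\downarrow0$. Since $f_s$ is convex in $s$, we have $(1-f_s)/s\uparrow U$. Monotone convergence gives
$$0\le r\,\mathbb EU-(1-r)\sigma^2\le C\sqrt r.$$
Together with Lemma 2(b), this yields $\mathbb E[rW^{(r)}]=u\,\mathbb EX+O(\sqrt r)$.

**Other policies.** No constant depends on the scheduling or tie-breaking rule, so both may vary with $r$. The proof also covers first-come-first-served, for which the state must record the order of the jobs at each server. Each $z$ then corresponds to finitely many states, and the generator still acts on functions of $z$ by (1), with $P_{ik}$ depending on the larger state.
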